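\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\smt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ese}[equation]{Example}

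\title{Modular curves with a Chen isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen's isogeny, as generalized by Dose, Lido, Mercuri and Stirpe, writes the Jacobian of an Atkin-Lehner quotient of a Borel-Cartan modular curve as a product of Atkin-Lehner factors of the varieties $J_0^\new(d)$. We study its range of validity among all the quotients $X_H/W$. We extend it to further families of level structures at $2$ and $3$, and we prove a converse: a curve of odd level has such an isogeny for every auxiliary $\Gamma_0(m)$-structure if and only if it belongs to the extended family. No auxiliary structure is needed when the genus is at least $2$ and the level has a prime factor larger than an absolute constant. For even level we reduce the question to the prime $2$, where we classify the level structures up to finitely many conjugacy classes.
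\end{abstract}

\maketitle

\section{Introduction}

The number of points of a modular curve over a finite field can be read from a table of Hecke eigenvalues, once the factorization of its Jacobian is known up to isogeny. This is especially convenient when the multiplicity of a newform depends only on its level and on its Atkin-Lehner signs. For a positive integer $d$ and signs $\varepsilon=(\varepsilon_p)_{p\mid d}$, let $J(d,\varepsilon)$ be the factor of $J_0^\new(d)$ on which the Atkin-Lehner involution at each $p$ acts as $\varepsilon_p$. We say that a curve $X$ \emph{has a Chen isogeny} if, over $\QQ$,
\[
\Jac(X)\sim\prod_{d,\varepsilon}J(d,\varepsilon)^{m(d,\varepsilon)}
\]
for some integers $m(d,\varepsilon)\ge0$.

Chen \cite{Che98} discovered such a relation for the non-split Cartan curves of prime level, and his result was extended in \cite{dSE00}, \cite{Che04}, \cite{DLM22}. Dose, Lido, Mercuri and Stirpe \cite[Theorem 3.8]{DLMS23} proved it for the curves of mixed type, whose level structure at each prime is Borel, Cartan, or the normalizer of a Cartan, and used it to find many record-breaking curves over finite fields. The most general version we know is \cite[Theorem 2.2]{DLMS25}, which treats the quotients of these curves by any group of involutions of Atkin-Lehner type.

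Here we ask which modular curves have a Chen isogeny, with no assumption on the shape of the level structure. We first enlarge the family of \cite{DLMS25}, allowing one more involution at $3$ and groups $D_4$ and $S_4$ of automorphisms at $2$, and we compute the exponents for the resulting curves \emph{of extended mixed type} (Theorem \ref{th:iso}). Our main result, Theorem \ref{th:main}, is the converse. It gives an absolute constant $P$ such that \emph{a modular curve of genus at least $2$, whose level is odd and has a prime factor larger than $P$, has a Chen isogeny if and only if it is of extended mixed type}. The condition on the prime factor cannot be dropped (Example \ref{ex:small}). If the isogeny is required to persist when a $\Gamma_0(m)$-structure is added, as it does in the works above, then the equivalence holds for every odd level and every genus.

For even level, the same theorem describes the level structure at all odd primes and reduces the rest to a question about subgroups of $\PGL_2(\QQ_2)$. Theorem \ref{th:two} answers it up to finitely many conjugacy classes: one finds the groups of extended mixed type and explicit quadratic twists of them. We do not list the remaining classes, and this is the point at which our classification is incomplete.

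The proofs translate the existence of the isogeny into a linear condition on the distribution of $\tr^2/\det$ on the level structure. This goes back in spirit to the use of the trace formula in \cite{Che98} and of permutation characters in \cite{dSE00}. At an odd prime, the condition forces the group to contain the compact part of an unramified torus, and such groups can be classified.

The extra automorphisms of $X_0(N)$ and of its quotients at $2$ and $3$ are classical, see \cite{AL70}, \cite{FH99}, \cite{BKS23}. For a given $X_H$, the factorization of the Jacobian can be computed by the algorithm of \cite[Section 6]{RSZ22}. Isogenies between Jacobians of Atkin-Lehner quotients of squarefree level are classified in \cite{APS26}; as in our case, the global input there is the existence of newforms with prescribed local behaviour. The existence statement we need is a variant, with signs, of a theorem of Weinstein \cite{Wei09}; see also \cite{DPT18} and \cite{KM25}.

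Section \ref{sec:not} fixes the notation, and Section \ref{sec:jac} contains the linear criterion and the explicit isogeny. The local classification is carried out in Section \ref{sec:odd} for odd primes and in Section \ref{sec:two} for the prime $2$. In Section \ref{sec:asympt} we estimate the number of newforms of given local types. Section \ref{sec:converse} proves the converse and gives examples.

\section{Modular curves of extended mixed type}\label{sec:not}

For a prime $p$, let $v=v_p$ be the $p$-adic valuation, $G_p:=\PGL_2(\QQ_p)$ and $K=K_p:=\PGL_2(\ZZ_p)$. Let $K(e)$ be the kernel of the reduction of $K$ modulo $p^e$. For a compact open subgroup $U$ of $\PGL_2(\Af)$, we denote by $X_U$ the smooth projective curve over $\QQ$ compactifying
\[
\PGL_2(\QQ)\backslash(\CC\smallsetminus\mathbb R)\times\PGL_2(\Af)/U.
\]
Outside Section \ref{sec:asympt} we assume that $X_U$ is geometrically connected. These are the curves $X_H/W$, where $H<\GL_2(\ZZ/n\ZZ)$ contains the scalars and $W$ is a group of automorphisms coming from $\GL_2(\Af)$.

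We say that $p$ \emph{divides the level} of $U$ if $U\cap G_p$ is not conjugate to $K_p$. If a finite set $S$ contains all these primes, then up to conjugation $U=U_S\times\prod_{p\notin S}K_p$, with $U_S<G_S:=\prod_{p\in S}G_p$. We identify $U$ with $U_S$.

By a \emph{representation} of $G_p$ we mean an irreducible smooth complex representation of infinite dimension, and by a representation of $G_S$ a tensor product of these. We put $m_U(\pi):=\dim\pi^U$. We use the standard isogeny over $\QQ$
\begin{equation}\label{eq:jac}
\Jac(X_U)\sim\prod_{[f]}A_f^{m_U(\pi_f)},
\end{equation}
where $[f]$ runs over the Galois orbits of weight $2$ newforms with trivial character, and $\pi_f$ is the representation of $\PGL_2(\Af)$ generated by $f$ (see \cite[Chapter 3]{YZZ13}). The $A_f$ are simple and pairwise non-isogenous over $\QQ$. Hence $X_U$ has a Chen isogeny if and only if $m_U(\pi_f)$ depends only on the level and on the signs of $f$.

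\begin{rem}
In genus at least $2$, nothing is lost by assuming that $H$ contains the group $Z$ of scalars. If $X_H$ has a Chen isogeny, then no newform with non-trivial character occurs in its Jacobian. So $X_H$ and $X_{ZH}$ have the same genus, and they coincide by the Riemann-Hurwitz formula.
\end{rem}

Let $B_n<K$ be the group of matrices that are upper triangular modulo $p^n$, so that $B_0=K$. For $n\ge1$ put $w_n:=\smt01{p^n}0$ and $B_n^+:=B_n\cup w_nB_n$. These groups are the stabilizers of an oriented and of an unoriented path of length $n$ in the Bruhat-Tits tree. The split Cartan group of level $p^e$ is conjugate to $B_{2e}$.

A representation $\pi$ of $G_p$ has a conductor exponent $c$ and a sign $\varepsilon$, which is the eigenvalue of $w_c$ on the line $\pi^{B_c}$; we set $\varepsilon=1$ if $c=0$. For $\pi_f$, these invariants give the level and the Atkin-Lehner signs of $f$. We say that $U<G_S$ is \emph{of Chen type} if $m_U(\pi)$ depends only on $(c_p,\varepsilon_p)_{p\in S}$, as $\pi$ ranges over all the representations of $G_S$.

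Let $I(\chi)$ be the principal series induced from $(\chi,\chi^{-1})$. Two representations have the same \emph{type} if they are isomorphic, or if they are $I(\chi)$ and $I(\chi')$ with $\chi'/\chi$ unramified. They then have the same $(c,\varepsilon)$ and isomorphic restrictions to every compact subgroup.

We now introduce coordinates. Let $E$ be either $\QQ_p\times\QQ_p$ or the unramified quadratic extension of $\QQ_p$, with maximal order $\OO$ and conjugation $j\colon x\mapsto\bar x$. Identifying $\ZZ_p^2$ with $\OO$, we get $M_2(\ZZ_p)=\OO\oplus\OO j$. Let $T$ and $T_k$, for $k\ge1$, be the images in $G_p$ of $\OO^\times$ and $1+p^k\OO$. An element $t\in E^\times$ acts on $Ej$ by conjugation as multiplication by $t/\bar t$, and every $y\in Ej$ has a scalar square. The class function $\kappa:=\tr^2/\det$ satisfies
\begin{equation}\label{eq:kappa}
\kappa((1+y)t)=\frac{\kappa(t)}{1-y^2}\ \text{ if }t\in E^\times,\qquad
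\kappa((1+y)t)=\frac{\tr(yt)^2}{(1-y^2)\det t}\ \text{ if }t\in E^\times j.
\end{equation}
Two elements of $G_p$ with the same value $\kappa\ne0,4$ are conjugate.

\begin{lem}\label{lem:approx}
Let $k\ge1$ and let $M\subset Ej$ be an $\OO$-lattice with $MM\subset p^k\OO$. Let $\Sigma\supset T_k$ be a compact subgroup of $G_p$ normalizing $E$ and $M$. Then $(1+M)\Sigma$ is a group, and
\[
\phi\colon(1+M)\Sigma\longrightarrow(M/p^kM)\rtimes(\Sigma/T_k),\qquad(1+y)t\longmapsto(y,t),
\]
is a homomorphism. If an open subgroup $H$ contains $T_k$ and $\phi(H)\supset p^{k-1}M/p^kM$, then $H\supset\ker\phi$.
\end{lem}

\begin{proof}
The first assertions follow from the identity
\begin{equation}\label{eq:mult}
(1+y)(1+y')=\big(1+(y+y')(1+yy')^{-1}\big)(1+yy').
\end{equation}
The group $H$ contains $1+y_1$ and $1+y_2$ for a $\ZZ_p$-basis $y_1,y_2$ of $p^{k-1}M$ with $p^2\mid y_i^2$. This divisibility is automatic unless $E$ is split and $k=1$, in which case we take $y_i$ congruent modulo $pM$ to a vector of square zero. Then $(1+y_i)^{p^l}=1+up^ly_i$ in $G_p$, for some $u\in1+p\ZZ_p$. Given $(1+y)t\in\ker\phi$ with $y\in p^lM$, we can multiply it by a product of these elements to get one with $y\in p^{l+1}M$. Since $H$ is open and contains $T_k$, finitely many steps bring us into $H$.
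\end{proof}

For $E$ split and $MM=p^n\OO$ with $n\ge1$, the group $(1+M)T$ is conjugate to $B_n$. For $E$ a field and $e\ge1$, the groups $C_e:=(1+p^e\OO j)T$ and $C_e^+:=C_e\cup C_ej$ are the non-split Cartan group of level $p^e$ and its normalizer. We call \emph{standard pairs} the pair $(K,K)$ and the following pairs $V\lhd\widetilde V$, up to conjugation.
\begin{enumerate}[(a)]
\item $B_n\lhd B_n^+$, for $n\ge1$.
\item $C_e\lhd C_e^+$, for $e\ge1$.
\item For $p=3$: the normalizer of a split Cartan subgroup modulo $3$, which is conjugate to $B_2^+$, as a subgroup of index $2$ in $C_1^+$.
\item For $p=2$ and $n\ge3$: $(1+2M)T\lhd B_{n-2}^+$, where $B_{n-2}=(1+M)T$. Here $V$ is conjugate to $B_n$, and $\widetilde V/V=(M/2M)\rtimes\langle w_{n-2}\rangle$ is the dihedral group $D_4$ of order $8$.
\item For $p=2$ and $e\ge2$: $C_e\cap K(1)\lhd C_{e-1}^+$, with quotient $\FF_4\rtimes S_3\cong S_4$.
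\end{enumerate}
We say that $U$ and $X_U$ are \emph{of extended mixed type} if $\prod_pV_p\subset U\subset\prod_p\widetilde V_p$ for some standard pairs. In this case $X_U=X_{\prod V_p}/W$, where $W$ is the image of $U$ in $\prod_p\widetilde V_p/V_p$. The curves of \cite{DLMS25} are those involving only (a) and (b), and the curves of \cite{DLMS23} are those for which moreover $W$ is the product of its projections.

\section{Jacobians of curves of extended mixed type}\label{sec:jac}

Let $Y$ be a non-empty compact open subset of $G_p$. We write $\tau_Y(\pi)$ for the trace of the operator that averages $\pi$ over $Y$, so that $\tau_H=m_H$ for a group $H$. We write $\mu_Y$ for the image under $\kappa$ of the Haar measure of $Y$, normalized to have mass $1$. Its support is $\kappa(Y)$. We put
\[
\alpha_n:=\mu_{B_n}\quad(n\ge0),\qquad\beta_n:=\mu_{w_nB_n}\quad(n\ge1).
\]
Multiplying out the matrices, we see that $\beta_n$ is the distribution of $p^nx^2u$, with $x\in\ZZ_p$ and $u\in\ZZ_p^\times$ uniform and independent.

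We use the following functions of $c$. Let $d_n:=\max(n-c+1,0)$, let $k_n$ be the indicator function of the condition ``$c\le n$ and $c\equiv n\bmod2$'', and let $\one_i$ be that of $c=i$. The theory of oldforms (\cite{AL70}, \cite{Cas73}) gives
\begin{equation}\label{eq:old}
\tau_{B_n}=d_n,\qquad\tau_{w_nB_n}=\varepsilon k_n.
\end{equation}

\begin{lem}\label{lem:crit}
A finite linear relation $\sum x_i\tau_{Y_i}=0$ holds if and only if $\sum x_i\mu_{Y_i}=0$. A compact open subgroup $H<G_p$ is of Chen type if and only if
\begin{equation}\label{eq:crit}
\mu_H=\sum_{n\ge0}a_n\alpha_n+\beta,
\end{equation}
where the $a_n$ are real and almost all zero, and $\beta$ is a finite linear combination of the $\beta_n$. For $p=2$, we may assume that $\beta_2$ does not occur in $\beta$.
\end{lem}

\begin{proof}
Let $\varphi:=\sum x_i\one_{Y_i}/\mathrm{vol}(Y_i)$. The character of $\pi$ is a locally integrable class function \cite[\S7]{JL70}, hence almost everywhere a function of $\kappa$. So $\sum x_i\mu_{Y_i}=0$ implies $\tr\pi(\varphi)=0$. Conversely, if $\varphi$ has trace zero in every irreducible tempered representation, then its regular semisimple orbital integrals vanish \cite[Theorem 0]{Kaz86}. By Weyl's integration formula, $\varphi$ is then orthogonal to every bounded function of $\kappa$.

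The function $m_H$ vanishes for $c$ large. By triangularity, the functions in \eqref{eq:old} span the finitely supported functions of $(c,\varepsilon)$, which proves the second assertion. For $p=2$ the group $B_2^+$ is conjugate to $B_1$, so $\beta_2=2\alpha_1-\alpha_2$.
\end{proof}

We always make the last assumption. Thus $\beta$ is invariant under multiplication by $\ZZ_p^\times$, it is supported on $p\ZZ_p$, and for $p=2$ it vanishes on $4\ZZ_2^\times$.

\begin{lem}\label{lem:table}
For a standard pair, the trace $\tau(w)$ of $w\in\widetilde V/V$ on $\pi^V$ depends only on $(c,\varepsilon)$. It is $\one_0$ for the pair $(K,K)$, and otherwise it is as follows.
\[
\begin{array}{c|l|l}
\textup{pair}&w&\tau(w)\\
\toprule
\textup{(a)}&1&d_n\\
&\ne1&\varepsilon k_n\\
\midrule
\textup{(b)}&1&k_{2e}\\
&\ne1&\varepsilon k_{2e}\\
\midrule
\textup{(c)}&1&2\cdot\one_0+\one_1+\frac{1+\varepsilon}2\one_2\\
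&\ne1&-\one_1+\frac{1+\varepsilon}2\one_2\\
\midrule
\textup{(d)}&1&d_n\\
&\textup{non-central, in }M/2M&2d_{n-1}-d_n\\
&\textup{central, of order }2&d_n-4d_{n-1}+4d_{n-2}\\
&\textup{of order $2$, not in }M/2M&\varepsilon k_n\\
&\textup{of order }4&\varepsilon(2k_{n-2}-k_n)\\
\midrule
\textup{(e)}&1&h_e:=3k_{2e}+2(\one_1-\one_2)\\
&\textup{double transposition}&h_e-4\cdot\one_{2e}\\
&\textup{$3$-cycle}&\one_2-\one_1\\
&\textup{transposition}&\varepsilon k_{2e}\\
&\textup{$4$-cycle}&\varepsilon(2k_{2e-2}-k_{2e})
\end{array}
\]
\end{lem}

\begin{proof}
Case (a) is \eqref{eq:old}. Case (b) is the known form of Chen's isogeny. Indeed, by \eqref{eq:jac} and \cite[Theorem 3.8]{DLMS23} it holds for the local components of newforms, and these exhaust all types by Proposition \ref{prop:exist}, whose proof does not use this lemma.

For the other cases we use that, if $Y$ is a union of cosets of $V$, then $\tau_Y$ is the mean of $\tau(w)$ over these cosets. In case (c) we have $m_V=(d_2+\varepsilon k_2)/2$ and $m_{\widetilde V}=(1+\varepsilon)k_2/2$, which give the two entries.

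In case (d), a non-central element of $M/2M$ generates with $V$ a conjugate of $B_{n-1}$, and the whole of $M/2M$ gives $B_{n-2}$. The cosets $w_{n-2}V$ and $w_{n-2}B_{n-2}$ have traces $\varepsilon k_n$ and $\varepsilon k_{n-2}$. These four means determine the last four entries in turn.

In case (e), the trace and the norm of $t\in\OO^\times\smallsetminus(1+2\OO)$ are uniform and independent in $\ZZ_2^\times$. By \eqref{eq:kappa}, the distribution of $\kappa$ on $C_e\smallsetminus K(1)$ is therefore uniform on $\ZZ_2^\times$ for every $e\ge1$. By Lemma \ref{lem:crit}, the trace of this set does not depend on $e$. Since $K(1)$ is conjugate to $B_2$, taking $e=1$ shows that it equals $(3k_2-d_2)/2=\one_2-\one_1$. This is the trace of a $3$-cycle. The means over $C_e$, $C_{e-1}\cap K(1)$, $C_ej$ and $C_{e-1}j$ then give the remaining entries in turn.
\end{proof}

\begin{thm}\label{th:iso}
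Let $X=X_{\prod V_p}/W$ be of extended mixed type. Then its level structure is of Chen type, and
\[
\Jac(X)\sim\prod_{d,\varepsilon}J(d,\varepsilon)^{m(d,\varepsilon)},\qquad m(d,\varepsilon)=\frac1{\#W}\sum_{w\in W}\prod_p\tau_p(w),
\]
where $\tau_p(w)$ is the entry of Lemma \ref{lem:table} for the $p$-component of $w$, evaluated at $(v_p(d),\varepsilon_p)$, with $\varepsilon_p=1$ for $p\nmid d$.
\end{thm}

\begin{proof}
The dimension of the $W$-invariants of $\bigotimes_p\pi_p^{V_p}$ is the mean of its character. Now apply \eqref{eq:jac}.
\end{proof}

\section{Groups of Chen type at odd primes}\label{sec:odd}

The first two lemmas hold for every prime $p$. For a non-square $\Delta\in p\ZZ_p$, let $p^s$ be the conductor of the order $\ZZ_p[\sqrt\Delta]$. Put $r(\Delta):=2s$ if $\QQ_p(\sqrt\Delta)$ is unramified, and $r(\Delta):=2s+1$ otherwise. For $p$ odd we have $r(\Delta)=v(\Delta)$. For $p=2$ we have $r(\Delta)=2s+1$ exactly when $\Delta/4^s\equiv2,3\bmod4$. Let $N_n(r)$ be the number of oriented paths of length $n$ in a ball of diameter $r$ in the tree. It is positive if and only if $n\le r$.

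\begin{lem}\label{lem:ell}
Near $4/(1-\Delta)$, each $\alpha_n$ has density $N_n(r(\Delta))$ with respect to a measure of full support that does not depend on $n$. If $H$ satisfies \eqref{eq:crit}, then
\[
4/(1-\Delta)\in\kappa(H)\iff\sum_na_nN_n(r(\Delta))\ne0.
\]
\end{lem}

\begin{proof}
By Weyl's integration formula, the density of $\mu_H$ at a regular elliptic class $\gamma$, with respect to a measure independent of $H$, is the number of fixed points of $\gamma$ on $G_p/H$. The element $\gamma=1+\sqrt\Delta$ has $\kappa(\gamma)=4/(1-\Delta)$. The vertices that it fixes are the classes of $\ZZ_p[\sqrt\Delta]$-lattices, and they form a ball of diameter $r(\Delta)$. Finally, $r$ is locally constant and $\beta$ vanishes near $4/(1-\Delta)$.
\end{proof}

We use freely Dickson's classification of the subgroups of $\PGL_2(\FF_p)$: such a subgroup lies in a Borel subgroup, or contains $\mathrm{PSL}_2(\FF_p)$, or is cyclic, dihedral, $A_4$, $S_4$ or $A_5$ (see \cite[\S2]{Ser72}).

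\begin{lem}\label{lem:ns}
If $H$ satisfies \eqref{eq:crit} with $a_0\ne0$, then $H$ is conjugate to $K$, $C_e$ or $C_e^+$.
\end{lem}

\begin{proof}
Let $E$ be a field. We first show that $H$ contains a conjugate of $T$. For $p$ odd, put
\[
\Omega:=\{x\in\ZZ_p:x(x-4)\text{ is not a square modulo }p\}.
\]
Among the $\alpha_n$ and $\beta_n$, only $\alpha_0$ has mass on $\Omega$, and its support contains $\Omega$. So $\kappa(H)\supset\Omega$. The group $T$ is procyclic, and a generator has $\kappa\in\Omega$, which proves the claim.

For $p=2$, the same argument gives $\kappa(H)\supset\ZZ_2^\times$. We may thus assume that $H$ contains an element $\omega\in T$ of order $3$. For $u\in T_1$, the group $H$ contains some $g\omega ug^{-1}$. By Sylow's theorem in $H$, we may take $g$ in the normalizer $T\cup Tj$ of $\langle\omega\rangle$. Hence $(\omega u)^{\pm1}\in H$, and $H\supset T$.

Now let $H\supset T$. As $T$ fixes only one point of the tree, we have $H\subset K$. Let $e$ be maximal with $H\cap K(1)\subset C_e$, and put $M=p^e\OO j$. The $T$-module $M/pM$ is irreducible, so Lemma \ref{lem:approx} gives $H\cap TK(1)=C_e$.

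Suppose that the reduction of $H$ modulo $p$ normalizes that of $T$. This holds when $e\ge2$, because $H$ then normalizes the image of $T_1$ in $K(1)/K(2)$. In this case $H$ normalizes $C_e$. The subgroups of order $p+1$ of $C_e$ are conjugate in $C_e$, and the one in $T$ has normalizer $T\cup Tj$. So the normalizer of $C_e$ in $G_p$ is $C_e^+$, and $H$ is $C_e$ or $C_e^+$. In the remaining case $e=1$, and Dickson's classification gives $H=K$.
\end{proof}

\begin{thm}\label{th:odd}
Let $p$ be odd. Up to conjugation, the subgroups of $G_p$ of Chen type are $K$, $B_n$, $B_n^+$, $C_e$ and $C_e^+$, for $n,e\ge1$. If $H$ is one of them, then either $H$ is its own normalizer, or $H$ and its normalizer form a standard pair.
\end{thm}

\begin{proof}
These groups are of Chen type by Lemma \ref{lem:table}. Conversely, let $H$ satisfy \eqref{eq:crit}. By Lemma \ref{lem:ns} we may assume $a_0=0$, so that $\kappa(H)\cap\Omega=\emptyset$. Let $E$ be split, and let $\nu$ be the distribution of $\kappa$ on the diagonal torus $T$, that is, of $(1+u)^2/u$ for $u\in\ZZ_p^\times$.

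\emph{Step 1: $H$ contains a conjugate of $T$.} Consider the matrices in $B_n$, for $n\ge1$, with given off-diagonal entries and with diagonal entries distinct modulo $p$. By Hensel's lemma, passing from the diagonal entries to the eigenvalues preserves the measure. Hence $\alpha_n=\nu$ outside $4+p\ZZ_p$. With $a:=\sum a_n$, we get
\[
\mu_H=a\nu+\beta\ \text{ outside }4+p\ZZ_p,\qquad\mu_H(4+p\ZZ_p)=a/(p-1).
\]
In particular $a>0$, since $H$ is open. On $p\ZZ_p$ the measure $\nu$ is concentrated on the square class of $-1$. On the other square classes we have $\beta=\mu_H\ge0$, so $\beta\ge0$ everywhere by its invariance under $\ZZ_p^\times$. Thus $\kappa(H)$ contains the support of $\nu$ outside $4+p\ZZ_p$. It therefore contains the value of $\kappa$ at a generator of $T\cong\ZZ_p^\times$.

\emph{Step 2: groups containing $T$.} The points of the tree fixed by $T$ form an apartment. After a diagonal conjugation, $H$ thus lies in $B_1^+$ or in $K$. In the second case its reduction consists of upper triangular, of lower triangular, or of monomial matrices. Indeed, the other possibilities in Dickson's classification are $\PGL_2(\FF_p)$, the group $S_4$ for $p=5$, and the group $D_4$ for $p=3$, and all of them contain elements with $\kappa\in\Omega$.

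In all cases there is a subgroup $H'\supset T$ of index at most $2$ in $H$, with $\kappa(H\smallsetminus H')\subset p\ZZ_p$, and a smallest $\OO$-lattice $M$ such that $H'\subset(1+M)T$. We have $MM=p^n\OO$ with $n\ge1$. The intersection $\overline L$ of $\phi(H')$ with $M/pM$ is $T$-stable and surjects onto both coordinates.

Suppose $\overline L=M/pM$. Then $H'=(1+M)T$ by Lemma \ref{lem:approx}, so $H'$ is conjugate to $B_n$. The fixed set of $B_n$ in the tree is a path of length $n$, so its normalizer is $B_n^+$, and $H$ is in the list. This always happens for $p\ge5$, since $T$ acts on the two coordinates by distinct characters.

\emph{Step 3: for $p=3$, the space $\overline L$ is not a line.} Suppose that it is. The elements of $H$ with $\kappa\equiv4\bmod3$ are of the form $1+\smt x00{-x}+y$, with $y\in M$, and they have $\kappa=4/(1-\Delta)$ with $\Delta=x^2+y^2$. Here $y^2\equiv3^n\lambda y_0^2\bmod3^{n+1}$ for a fixed $\lambda=\pm1$, where $y_0$ is the coordinate of $y$ on $\overline L$. The pair $(x,y_0)$ is uniform in $3\ZZ_3\times\FF_3$. No non-square $\Delta$ of valuation less than $n$ occurs, so Lemma \ref{lem:ell} gives $a_k=0$ for $k<n$, by induction on $k$.

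If $n$ is odd, some $\Delta\equiv3^n\lambda\bmod3^{n+1}$ occurs, while no $\Delta\equiv-3^n\lambda$ does. This contradicts Lemma \ref{lem:ell}. If $n$ is even, consider the relation
\[
\mu(4+3^{n+1}\ZZ_3)=\tfrac13\,\mu(4+3^n\ZZ_3).
\]
It holds for $\mu=\beta$ and for $\mu=\alpha_k$ with $k>n$. It holds for $\alpha_n$ too, because $x_0^2+y_1y_2=0$ has $9$ solutions in $\FF_3^3$. So it must hold for $\mu_H$. But for $\mu_H$ the ratio is the proportion of solutions of $x_0^2+\lambda y_0^2=0$ in $\FF_3^2$, which is $1/9$ or $5/9$.

\emph{Step 4: normalizers.} The group $K$ is its own normalizer, and we have already found those of $B_n$ and $C_e$. The group $C_e$ is generated by the elements of $C_e^+$ with $v(\kappa)=0$. The group $B_1$ consists of the elements of $B_1^+$ with $v(\det)$ even. Unless $p=3$ and $n\le2$, the group $B_n$ is generated by the elements of $B_n^+$ with $v(\kappa)<n$. So $C_e^+$ and $B_n^+$ are their own normalizers, except possibly $B_2^+$ for $p=3$.

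In this last case, conjugate $B_2^+$ into $K$. Its elements with $v(\kappa)=0$ form $K(1)$, whose normalizer is $K$. A computation in $K/K(1)\cong S_4$ then gives the pair (c).
\end{proof}

\section{Groups of Chen type at the prime 2}\label{sec:two}

Let $p=2$. We write $E=\QQ_2[\delta]$, with $\delta^2=D\in\{1,5\}$, and $R:=\ZZ_2[\delta]=\ZZ_2+2\OO$. The groups $T_1$, $T_2$, $T_3$ are the images of $R^\times$, $1+2\delta\ZZ_2$, $1+4\delta\ZZ_2$, and the determinant identifies $T_1/T_3$ with $(\ZZ/8\ZZ)^\times$. The element $\theta:=2+\delta$ topologically generates the subgroup $T':=T_3\cup\theta T_3$, of index $2$ in $T_1$.

We consider triples $(\Sigma,L,z)$, where:
\begin{itemize}
\item $\Sigma$ is $T_1$, or $T_1\cup\rho T_1$ for some $\rho\in E^\times j$;
\item $L\subset Ej$ is an $R$-lattice normalized by $\Sigma$, with $LL\subset2^7\OO$;
\item $z\colon\Sigma/T'\to(\frac12L/L)^\Sigma$ is a homomorphism.
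\end{itemize}
By \eqref{eq:mult}, the set
\[
H(\Sigma,L,z):=\{(1+y)t:t\in\Sigma,\ y\in z(t)\}
\]
is a compact open subgroup of $G_2$. We call the triple \emph{admissible} if at least one of the following holds: $\Sigma=T_1$; or $\OO L=L$; or $z(T_1)=0$ and $z(\rho)\in\OO L/L$.

When the triple is admissible and $z(T_1)=0$, the group lies between $V$ and $\widetilde V$ for a pair (d) or (e). The other admissible triples give twists of these groups by a quadratic character of the determinant, the one attached to $\QQ_2(\sqrt{-2})$ if $D=1$ and to $\QQ_2(\sqrt2)$ if $D=5$.

\begin{lem}\label{lem:laws}
The following hold.
\begin{enumerate}
\item The distribution of $\kappa$ on each non-trivial coset of $T_3$ in $T_1$ is invariant under $1+32\ZZ_2$. The set $\kappa(\theta T_3)$ is $16(3+8\ZZ_2)$ for $D=1$, and $16(7+8\ZZ_2)$ for $D=5$.
\item If $H$ satisfies \eqref{eq:crit} with $a_0=a_1=0$, then $\kappa(H)$ meets $4^i(3+4\ZZ_2)$ for every $i\ge2$.
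\item A measure $\sum a_n\alpha_n+\beta$ supported on $32\ZZ_2$ is invariant under $\ZZ_2^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1. This follows from the formulas
\[
1/\kappa(1+2x\delta)=\tfrac14-Dx^2,\qquad1/\kappa(2x+\delta)=\tfrac14-D/(16x^2),
\]
since the square of a uniform unit is uniform in $1+8\ZZ_2$. They also show that the distribution of $\kappa$ on $\delta T_2$ is invariant under $1+8\ZZ_2$.

Part 2. By these formulas and \eqref{eq:kappa}, each $\alpha_n$ with $n\ge2$ gives mass $1/2$ to $4\ZZ_2^\times$ and mass $2^{-i}$ to $4^i(3+4\ZZ_2)$ for $i\ge2$. It has no other mass. So $a:=\sum a_n=2\mu_H(4\ZZ_2^\times)$ is positive. By the invariance of $\beta$,
\[
\mu_H(4^i(3+4\ZZ_2))-\mu_H(4^i(1+4\ZZ_2))=2^{-i}a>0.
\]

Part 3. Evaluating on $\ZZ_2^\times$ gives $a_0=0$, and Lemma \ref{lem:ell} with $\Delta=2$ gives $a_1=0$. Evaluating on $4\ZZ_2^\times$ gives $\sum a_n=0$. Evaluating on $16(1+4\ZZ_2)$ shows that $\beta$ vanishes on $16\ZZ_2^\times$. By \eqref{eq:kappa}, the $\alpha_n$ with $n\ge3$ agree on $16\ZZ_2$ and vanish on $16(7+8\ZZ_2)$, where $\alpha_2$ has positive mass. Hence $a_2=0$, and on $32\ZZ_2$ the given measure equals $\beta$.
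\end{proof}

\begin{lem}\label{lem:adm}
The group $H=H(\Sigma,L,z)$ is of Chen type if and only if the triple is admissible.
\end{lem}

\begin{proof}
Let $H^0$ be the subgroup where $t\in T_1$. By \eqref{eq:kappa} and Lemma \ref{lem:laws}(1), the measure $\mu_{H^0}$ does not depend on $z$. For $z=0$, the group $H^0$ lies between $(1+2\OO L)T_1$ and $(1+\OO L)T_1$, so it is of Chen type by cases (d) and (e) of Lemma \ref{lem:table}. By Lemma \ref{lem:crit}, $H^0$ is of Chen type for every $z$.

Now let $\Sigma\ne T_1$ and $Y:=H\smallsetminus H^0$, so that $\mu_Y=2\mu_H-\mu_{H^0}$. Write $L=\Lambda\rho$, where $\Lambda\subset E$ is an $R$-lattice stable under conjugation. After scaling $\rho$, we have $\Lambda=\OO$ or $\Lambda=R$. For $t=\rho u$ with $u\in R^\times$, and $y=\lambda\rho$, we have $\tr(yt)=\rho^2\tr(\lambda u)$. As $y$ runs over $z(t)$, the value $\tr(\lambda u)$ is uniform on one of the two cosets of $\tr\Lambda$ in $\frac12\tr\Lambda$. We call $tT_3$ \emph{even} if this is the trivial coset, and \emph{odd} otherwise.

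For fixed $t$, the distribution of $\kappa$ is concentrated on the square class of $\det t$. It is invariant under $1+8\ZZ_2$, because $z(t)$ is stable under multiplication by $s\in\ZZ_2^\times$, and the map $s^2\mapsto s^2/(1-s^2y^2)$ preserves the Haar measure of $1+8\ZZ_2$. The four cosets $tT_3$ in $\rho T_1$ give four square classes, permuted transitively by $\ZZ_2^\times$. Hence $\mu_Y$ is invariant under $\ZZ_2^\times$ exactly when the four cosets have the same parity.

If they do, then $\mu_Y$ is $\beta_n$ or $2\beta_{n-2}-\beta_n$ for some $n$, and $H$ is of Chen type. If they do not, then $H$ is not of Chen type by Lemma \ref{lem:laws}(3), since $\mu_Y$ is supported on $32\ZZ_2$.

If $\Lambda=\OO$, the invariant classes of $\frac12\Lambda/\Lambda$ are $0$ and $\frac12$, and all the cosets are even. If $\Lambda=R$ and $z(\rho u)$ is the class of $\frac12(x_0+x_1\delta)\rho$, then the parity is that of $x_0$ for $u\in T_2$ and that of $x_1$ for $u\in\delta T_2$. Each coset of $T'$ in $T_1$ meets both $T_2$ and $\delta T_2$. So the parities agree if and only if $z$ is constant on $\rho T_1$, with value $0$ or $\frac12(1+\delta)\rho$. This is admissibility.
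\end{proof}

\begin{thm}\label{th:two}
The groups $C_e$, $C_e^+$ and $H(\Sigma,L,z)$, for admissible triples, are of Chen type. Apart from finitely many conjugacy classes, every subgroup of $G_2$ of Chen type is conjugate to one of them.
\end{thm}

\begin{proof}
The first assertion is contained in Lemmas \ref{lem:table} and \ref{lem:adm}. Suppose that $(H_i)$ is an infinite sequence of pairwise non-conjugate groups of Chen type, none of which is conjugate to a group in the list. They have $a_0=0$, by Lemma \ref{lem:ns} and since $K=C_1^+$. We conjugate the $H_i$ and pass to subsequences freely.

\emph{Step 1: passing to the limit.} Whenever the $H_i$ lie in a fixed compact set, a subsequence converges in the Hausdorff topology to a compact subgroup $H_\infty$. This subgroup is not open. Otherwise it contains some $K(k)$ with $k\ge2$, and $H_iK(k+1)=H_\infty$ for large $i$. Since $K(k+1)$ is the Frattini subgroup of $K(k)$, this gives $H_i=H_\infty$ for all large $i$.

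If $a_1\ne0$ for infinitely many $i$, conjugate these groups into $K$ or $B_1^+$. By Lemma \ref{lem:ell}, $H_\infty$ contains conjugates of $1+\sqrt2$ and of $1+\sqrt{-2}$, which have infinite order. Its Lie algebra then contains two distinct non-split Cartan subalgebras. These are maximal subalgebras, so $H_\infty$ is open, which is impossible. Thus we may assume $a_1=0$. By Lemma \ref{lem:laws}, we may then assume that all the $H_i$ contain $T'$, for the same $D$.

If $D=5$, the fixed set of $T'$ in the tree is bounded. So the $H_i$ lie in a compact set, and $H_\infty$ has the same Lie algebra as $T$.

If $D=1$, the fixed set of $T'$ lies within distance $1$ of an apartment, so diagonal conjugates of the $H_i$ lie in a compact set. Let $b(H)$ and $b'(H)$ be the maxima on $H$ of $|g_{12}^2/\det g|$ and $|g_{21}^2/\det g|$. A further diagonal conjugation, which changes neither $bb'$ nor the diagonal entries, makes $\frac14\le b(H_i)/b'(H_i)\le4$, and the groups still lie in a compact set. Then $b(H_\infty)$ vanishes if and only if $b'(H_\infty)$ does. So the Lie algebra of $H_\infty$ is not a Borel subalgebra, and again it is that of $T$.

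In both cases $H_\infty$ normalizes $E$. It has no element with $v(\kappa)=0$, so $\Sigma:=H_\infty T_1$ is $T_1$ or $T_1\cup\rho T_1$. From now on let $H=H_i$ with $i$ large. Then $H\subset(1+M)\Sigma$ for a smallest $\OO$-lattice $M$ normalized by $\Sigma$, and $M$ tends to $0$ as $i$ grows. Let $\Sigma_H\supset T'$ be the group of the $t$ that occur in elements $(1+y)t$ of $H$. We have $\Sigma_HT_1=\Sigma$.

\emph{Step 2: a lattice and a cocycle.} We use Lemma \ref{lem:approx} with $k=5$, and we define $L$ by $L/32M=\phi(H)\cap(M/32M)$. This lattice is normalized by $\Sigma_H$. In particular it is a module over $\ZZ_2[\theta/\bar\theta]=\ZZ_2+8\OO$. If $(1+y)t\in H$, conjugating $\theta^{\pm1}$ by this element shows that $(\theta/\bar\theta-1)y\in L$. Since $\theta/\bar\theta-1=2\delta/\bar\theta$ lies in $2R^\times$, we get $16\OO y\subset L$.

The largest $\OO$-submodule of $L$ is normalized by $\Sigma_HT_1=\Sigma$, so it contains $16M$ by the minimality of $M$. Hence $H\supset\ker\phi$, and
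\[
H=\{(1+y)t:t\in\Sigma_H,\ y\in z(t)\}
\]
for a cocycle $z\colon\Sigma_H\to M/L$ vanishing on $T'$.

By \eqref{eq:kappa}, the elements with $t\in T'$ have $v(\kappa)\in\{2,4\}$, and those with $t\notin T_1$ have $v(\kappa)>6$. Lemma \ref{lem:laws}(2) provides an element with $v(\kappa)=6$. So $\Sigma_H\supset T_1$, that is, $\Sigma_H=\Sigma$.

\emph{Step 3: $L$ is an $R$-module.} A lattice in a quadratic \'etale algebra over $\QQ_2$ is free over its ring of multipliers. If this ring does not contain $R$, then $L=\ZZ_2[2^l\delta]y_0$ for some $y_0$ and some $l\ge1$. Write $y_0^2=4^s\lambda$, with $v(\lambda)\in\{0,1\}$ and $s$ large. Every $y\in L$ has $y^2=4^s\lambda u$ with $u\equiv0,1\bmod4$.

The elements of $H$ with $\kappa$ close to $4$ have $t\in T_3$. The elements with $t\in T_3$ are the $1+x\delta+y$ with $x\in4\ZZ_2$ and $y\in L$, and they have $\kappa=4/(1-\Delta)$ with $\Delta=Dx^2+y^2$. So the integral values of $\Delta/4^s$ on $H$ are the numbers $Dx_0^2+\lambda u$, with $x_0\in\ZZ_2$ and $u$ as above. There are three cases.
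\begin{itemize}
\item If $\lambda\equiv1\bmod4$, some value is $2$ modulo $4$, and none is $3$.
\item If $\lambda\equiv3\bmod4$, some value is $3$ modulo $4$, and none is $2$.
\item If $\lambda\equiv2\bmod4$, some value is $2$ modulo $4$, and the values that are $3$ modulo $4$ are all congruent to $D+\lambda$ modulo $8$.
\end{itemize}
In each case some, but not all, of the $\Delta$ with $r(\Delta)=2s+1$ occur. This contradicts Lemma \ref{lem:ell}.

\emph{Step 4: conclusion.} The cocycle $z$ vanishes on the normal subgroup $T'$. So it factors through $\Sigma/T'$ and its values are fixed by $\theta$. They therefore lie in $\frac12L/L$, on which $T_1$ acts trivially. If $\Sigma\ne T_1$, the relations $\rho^2=1$ and $\rho\delta=\delta\rho$ in $G_2$ show that $\rho$ fixes $z(\rho)$ and $z(\delta)$. Hence $z$ is a homomorphism to $(\frac12L/L)^\Sigma$, and $H=H(\Sigma,L,z)$. The triple is admissible by Lemma \ref{lem:adm}, against our assumption.
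\end{proof}

\section{Asymptotic estimates for newforms of given type}\label{sec:asympt}

We call a representation \emph{large} unless it is a principal series $I(\chi)$ with $\chi^2$ unramified. To produce newforms we follow the idea of \cite{Wei09}, which is to compute multiplicities in the cohomology of a modular curve. Using the groups $B_1^+$ allows us to prescribe the signs as well.

\begin{prop}\label{prop:exist}
There is an absolute constant $P\ge13$ with the following property. Let $\bigotimes_{p\in S}\pi_p$ be a representation of $G_S$, with $\pi_\ell$ large for some prime $\ell>P$ in $S$. Then there is a weight $2$ newform with trivial character that is unramified outside $S$ and has the type of $\pi_p$ at every $p\in S$.
\end{prop}

\begin{proof}
For each $p$, we write the indicator function of the type of $\pi_p$ in terms of multiplicities of irreducible representations $\sigma_p$ of $K$ or of $B_1^+$.
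\begin{itemize}
\item A supercuspidal $\pi_p$ is compactly induced from some $\sigma_p$ of $K$ or of $B_1^+$ \cite{Kut78}. By Frobenius reciprocity, $\sigma_p$ occurs once in $\pi_p$ and in no other representation.
\item For $I(\chi)$ with $\chi^2$ ramified, some $\sigma_p$ of $K$ occurs once in the representations of this type and in no other \cite{Hen02}.
\item For the type of $I(\chi)$ with $\chi^2=1$, we take the character $\chi\circ\det$ of $K$. This includes the primes $p\notin S$.
\item For a twist $\St\otimes\chi$ of the Steinberg representation, we take the multiplicity of the character $\mathrm{sgn}\cdot(\chi\circ\det)$ of $B_1^+$, minus that of the character $\chi\circ\det$ of $K$. Here $\mathrm{sgn}$ has kernel $B_1$, and the claim follows from \eqref{eq:old}.
\end{itemize}
Let $N_0$ be the product of the primes at which $B_1^+$ appears. The number of the newforms we want is a signed sum, over certain divisors $N$ of $N_0$, of the numbers
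\[
n(\sigma):=\sum_f\dim\mathrm{Hom}_{U_N}(\sigma,\pi_f),\qquad U_N:=\prod_{p\mid N}B_1^+\times\prod_{p\nmid N}K_p.
\]
The representations $\sigma=\bigotimes\sigma_p$ in this sum all have the same dimension $d$.

The curve $X_{U_N}$ is the quotient of $X_0(N)$ by all the Atkin-Lehner involutions. Let $\Gamma$ be its Fuchsian group. It has one cusp, and it has $O(N^{3/4})$ elliptic points $x$, by the class number formulas for the fixed points of these involutions \cite{Ogg74}. The multiplicity of $\sigma$ in $H^1(X_{\ker\sigma},\CC)$ is $2n(\sigma)$. Computing the Euler characteristic with a triangulation pulled back from $X_{U_N}$, we get
\begin{equation}\label{eq:euler}
2n(\sigma)=\frac d6\prod_{p\mid N}\frac{p+1}2-\sum_x\frac1{\#\Gamma_x}\sum_{1\ne\gamma\in\Gamma_x}\tr\sigma(\gamma)-\dim\sigma^{\Gamma_\infty}+2\dim\sigma^\Gamma.
\end{equation}
The signed sum of the first terms is at least $\frac d6\prod_{p\mid N_0}\frac{p-1}2\gg dN_0^{9/10}$. The other terms contribute $O(d\sum_{N\mid N_0}N^{3/4})=O(dN_0^{4/5})$. All the implied constants are absolute. If $\ell\mid N_0$, the total is therefore positive for $\ell$ large.

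Suppose $\ell\nmid N_0$. Since $\ell$ is odd and $\pi_\ell$ is large with trivial central character, for some $r\ge1$ the representation $\sigma_\ell$ factors through $\PGL_2(\ZZ/\ell^r\ZZ)$ and has dimension $\ell^{r-1}(\ell\pm1)$. An element $\gamma$ of this group that is non-trivial modulo $\ell$ has a centralizer of order $O(\ell^r)$. By the orthogonality relations,
\[
|\tr\sigma_\ell(\gamma)|\ll\ell^{-1/2}\dim\sigma_\ell.
\]
This applies to the elliptic elements of $\Gamma$, whose order is at most $6$. The closure of $\Gamma_\infty$ in $U_N$ contains $\smt1{\ZZ_\ell}01$, and the bound applies to all but a proportion $1/\ell$ of this group. Hence $\dim\sigma^\Gamma\le\dim\sigma^{\Gamma_\infty}\ll\ell^{-1/2}d$. The total error from \eqref{eq:euler} is then $O(\ell^{-1/2}dN_0^{4/5})$, and the total is again positive for $\ell$ large.
\end{proof}

\section{The converse of Chen's isogeny}\label{sec:converse}

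The group $U$ need not be a product of local groups. The next lemma lets us isolate one prime.

\begin{lem}\label{lem:local}
Let $U<G_S$ be compact open, let $p\in S$, and let $\pi,\pi'$ be representations of $G_p$. If $m_U(\pi\otimes\sigma)=m_U(\pi'\otimes\sigma)$ for all the representations $\sigma$ of $G_{S\smallsetminus\{p\}}$, then $m_{U\cap G_p}(\pi)=m_{U\cap G_p}(\pi')$.
\end{lem}

\begin{proof}
Let $\Theta$ be the difference of the characters of $\pi$ and $\pi'$. The function
\[
\varphi(g):=\int_{G_p}\Theta(x)\one_U(x,g)\,dx
\]
on $G_{S\smallsetminus\{p\}}$ is locally constant with compact support. By hypothesis, it has trace zero in every $\sigma$. The Plancherel formula gives $\varphi(1)=0$, which is the claim.
\end{proof}

For $m$ coprime to the level of $U$, let $U(m)$ be the group obtained by replacing $K_p$ with $B_{v_p(m)}$ for each $p\mid m$. This adds a $\Gamma_0(m)$-structure to $X_U$. We denote by $U_p$ the projection of $U$ to $G_p$.

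\begin{thm}\label{th:main}
Let $P$ be the constant of Proposition \ref{prop:exist}. For every modular curve $X_U$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $U$ is of Chen type.
\item $X_{U(m)}$ has a Chen isogeny for every $m$ coprime to the level.
\item $X_{U(\ell)}$ has a Chen isogeny for one prime $\ell>P$ not dividing the level.
\item For each odd $p$ there is a standard pair with $V_p\subset U$ and $U_p\subset\widetilde V_p$, and all the subgroups of index at most $2$ of $U_2$ that contain $U\cap G_2$ are of Chen type.
\end{enumerate}
If $X_U$ has genus at least $2$ and a prime larger than $P$ divides its level, they are also equivalent to:
\begin{enumerate}[\upshape(i)]
\setcounter{enumi}{4}
\item $X_U$ has a Chen isogeny.
\end{enumerate}
When the level is odd, \textup{(iv)} says exactly that $X_U$ is of extended mixed type, and the isogeny is the one of Theorem \ref{th:iso}.
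\end{thm}

\begin{proof}
By \eqref{eq:jac}, condition (i) implies (ii), and (ii) implies (iii) and (v).

\emph{Equivalence of} (i) \emph{and} (iv). If $U$ is of Chen type, then so is each $U\cap G_p$, by Lemma \ref{lem:local}. Since $U_p$ normalizes $U\cap G_p$, Theorem \ref{th:odd} gives the condition at the odd primes.

Assume this condition. Then $\overline U:=U/\prod_{p\ne2}V_p$ is a subgroup of $U_2\times A$, where $A:=\prod_{p\ne2}\widetilde V_p/V_p$ is an elementary abelian $2$-group. For a character $\lambda$ of $A$, let $m_\lambda$ be its multiplicity in $\bigotimes_{p\ne2}\pi_p^{V_p}$. We have
\[
m_U(\pi)=\sum_\lambda m_\lambda\cdot n_\lambda(\pi_2),\qquad n_\lambda(\pi_2):=\dim(\pi_2\otimes\lambda)^{\overline U}.
\]
The functions $m_\lambda$ depend only on conductors and signs, by Lemma \ref{lem:table}. They are linearly independent by Lemma \ref{lem:crit}, because for a pair (a), (b) or (c) at an odd prime, $\mu_V$ has mass on $4+p\ZZ_p$ and $\mu_{\widetilde V\smallsetminus V}$ has none. So $U$ is of Chen type if and only if every $n_\lambda$ depends only on $(c_2,\varepsilon_2)$.

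The function $n_\lambda$ is zero unless $\lambda$ is trivial on $\overline U\cap A$. In that case $\lambda$ induces a character $\chi$ of the elementary abelian $2$-group $U_2/(U\cap G_2)$, and every character of this group arises in this way. We have $n_\lambda=m_{U_2}$ if $\chi=1$, and $n_\lambda=m_{\ker\chi}-m_{U_2}$ otherwise. This proves the equivalence.

\emph{A common step.} Suppose that $X_U$ has a Chen isogeny and that a prime $\ell>P$ divides its level. By Proposition \ref{prop:exist},
\begin{equation}\label{eq:weak}
m_U(\pi)\text{ depends only on conductors and signs, as long as $\pi_\ell$ is large.}
\end{equation}
We claim that if $H:=U\cap G_\ell$ is of Chen type, then so is $U$. By Theorem \ref{th:odd}, we have $V\subset H$ and $U_\ell\subset\widetilde V$ for a pair (a) or (b); in case (b) put $n:=2e$. As above,
\[
m_U(\pi_\ell\otimes\sigma)=m_+(\pi_\ell)n_+(\sigma)+m_-(\pi_\ell)n_-(\sigma),
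\]
where $m_\pm$ are the dimensions of the two eigenspaces of $\widetilde V/V$ on $\pi_\ell^V$.

There are large representations with $c=n$ and either sign. For $n$ odd, take one with $c=n$ and its unramified quadratic twist. For $n$ even, take $I(\chi)$ with $\chi$ of conductor $\ell^{n/2}$, with $\chi^2$ ramified and $\chi(-1)=\pm1$. For these representations $(m_+,m_-)$ is $(1,0)$ and $(0,1)$. So \eqref{eq:weak} shows that $n_+$ and $n_-$ depend only on conductors and signs, which proves the claim.

\emph{Condition} (iii) \emph{implies} (i). The claim applies to $U(\ell)$, and $m_{U(\ell)}=m_U\cdot d_1$.

\emph{Condition} (v) \emph{implies} (i). By the claim, it suffices to show that $H$ is of Chen type. Suppose that it is not. By \eqref{eq:weak} and Lemma \ref{lem:local}, on large representations $m_H$ depends only on $(c,\varepsilon)$. Only two types are not large. One is the unramified type, which is the only one with $c=0$. The other is that of $I(\eta)$, where $\eta$ is either of the two ramified quadratic characters, and it has the same conductor and sign as the large representation $\St\otimes\eta$. The reducible principal series gives
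\[
m_H(I(\eta))-m_H(\St\otimes\eta)=\dim(\eta\circ\det)^H.
\]
So this difference is $1$ for both characters $\eta$, and all the elements of $H$ have square determinant.

Let $K^1<K_\ell$ be the subgroup of the elements with square determinant. Since $m_{K^1}-m_K$ is the indicator function of the type of $I(\eta)$, the function $m_H-m_{K^1}$ depends only on $(c,\varepsilon)$. Hence
\[
\mu_H=\mu_{K^1}+\sum a_n\alpha_n+\beta.
\]
Both $\mu_H$ and $\mu_{K^1}$ vanish on the non-squares. Evaluating on the non-squares in $\Omega$ gives $a_0=0$. Evaluating on the non-square units in the support of $\nu$ then gives $\sum a_n=0$. Therefore $\mu_H=\mu_{K^1}$ on the units not congruent to $4$ modulo $\ell$.

It follows that $H$ contains a conjugate of the square of a generator of $T$, for both choices of $E$. The non-split one fixes a single point of the tree, so we may assume $H\subset K^1$. The reduction of $H$ has elements of orders $(\ell+1)/2$ and $(\ell-1)/2$, so it is $\mathrm{PSL}_2(\FF_\ell)$. For $\ell\ge5$, no proper closed subgroup of $\mathrm{SL}_2(\ZZ_\ell)$ surjects onto $\mathrm{SL}_2(\FF_\ell)$ \cite[IV.3.4]{Ser68}. Thus $H=K^1$. Then $U_\ell\subset K_\ell$, and $U$ has index $2$ in $U':=UK_\ell$.

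If $m_U(\pi_f)\ne0$, then at $\ell$ the form $f$ is unramified or has the type of $I(\eta)$. The second case cannot occur, because Proposition \ref{prop:exist} would give a newform with the same level and signs and with component $\St\otimes\eta$ at $\ell$, whose multiplicity is $0$. In the first case $\pi_f^U=\pi_f^{U'}$. So $X_U\to X_{U'}$ is a double cover between curves of the same genus, which is impossible in genus at least $2$.
\end{proof}

\begin{ese}
Take the pair (c) at $3$, the pair $B_1\lhd B_1^+$ at a prime $p\ne3$, and the diagonal subgroup $W$ of $(\ZZ/2\ZZ)^2$. This level structure is not among those of \cite{DLMS25}. Writing the sign at $3$ first, Theorem \ref{th:iso} gives
\[
\Jac(X)\sim J_0(p)\times J(3p,(+,-))\times J(3p,(-,-))\times J(9p,(+,+)).
\]
With these exponents, the points of $X$ over finite fields can be counted as in \cite[Section 4]{DLMS23}.
\end{ese}

\begin{ese}
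For the pair (e), the curve $X_V$ is a triple cover of $X_{\mathrm{ns}}(2^e)$. There are no newforms of level dividing $4$, so Theorem \ref{th:iso} gives $\Jac(X_V)\sim\Jac(X_{\mathrm{ns}}(2^e))^3$.
\end{ese}

\begin{ese}\label{ex:small}
Let $p\in\{7,13\}$ and $n\ge2$. Let $U$ be the subgroup of index $3$ of $B_n$ on which the ratio of the diagonal entries is a cube modulo $p$. Then $m_U(\pi)=\sum_\chi\max(n-c(\pi\otimes\chi)+1,0)$, where $\chi$ runs over the characters modulo $p$ with $\chi^3=1$. There is no weight $2$ cusp form of level $p$ with character of order dividing $3$. Hence twisting by $\chi$ preserves the level of every newform of $p$-power level and trivial character, and
\[
\Jac(X_U)\sim J_0(p^n)^3.
\]
These curves have a Chen isogeny and unbounded genus, but $U$ is not of Chen type, by Theorem \ref{th:odd}. So the large prime factor in Theorem \ref{th:main} is necessary.
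\end{ese}

\begin{thebibliography}{DLMS25}
\bibitem[APS26]{APS26} N. Ad\v zaga, O. P\u adurariu, F. Saia, \emph{Unexpected isogenies and isomorphisms between quotients of modular and Shimura curves}, arXiv:2611.36132.
\bibitem[AL70]{AL70} A. O. L. Atkin, J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. 185 (1970).
\bibitem[BKS23]{BKS23} F. Bars, M. Kamel, A. Schweizer, \emph{Bielliptic quotient modular curves of $X_0(N)$}, arXiv:2208.10957.
\bibitem[Cas73]{Cas73} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. 201 (1973).
\bibitem[Che98]{Che98} I. Chen, \emph{The Jacobians of non-split Cartan modular curves}, Proc. London Math. Soc. 77 (1998).
\bibitem[Che04]{Che04} I. Chen, \emph{Jacobians of modular curves associated to normalizers of Cartan subgroups of level $p^n$}, C. R. Math. Acad. Sci. Paris 339 (2004).
\bibitem[DPT18]{DPT18} L. Dieulefait, A. Pacetti, P. Tsaknias, \emph{On the number of Galois orbits of newforms}, arXiv:1805.10361.
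\bibitem[DLM22]{DLM22} V. Dose, G. Lido, P. Mercuri, \emph{Automorphisms of Cartan modular curves of prime and composite level}, Algebra Number Theory 16 (2022).
\bibitem[DLMS23]{DLMS23} V. Dose, G. Lido, P. Mercuri, C. Stirpe, \emph{Modular curves with many points over finite fields}, J. Algebra 635 (2023).
\bibitem[DLMS25]{DLMS25} V. Dose, G. Lido, P. Mercuri, C. Stirpe, \emph{Maximal curves over finite fields and a modular isogeny}, arXiv:2504.18894.
\bibitem[dSE00]{dSE00} B. de Smit, B. Edixhoven, \emph{Sur un r\'esultat d'Imin Chen}, Math. Res. Lett. 7 (2000).
\bibitem[FH99]{FH99} M. Furumoto, Y. Hasegawa, \emph{Hyperelliptic quotients of modular curves $X_0(N)$}, Tokyo J. Math. 22 (1999).
\bibitem[Hen02]{Hen02} G. Henniart, \emph{Sur l'unicit\'e des types pour $\GL_2$}, appendix to a paper of C. Breuil and A. M\'ezard, Duke Math. J. 115 (2002).
\bibitem[JL70]{JL70} H. Jacquet, R. P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.
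\bibitem[Kaz86]{Kaz86} D. Kazhdan, \emph{Cuspidal geometry of $p$-adic groups}, J. Analyse Math. 47 (1986).
\bibitem[KM25]{KM25} A. Knightly, K. Martin, \emph{Counting newforms with prescribed ramified supercuspidal components}, arXiv:2511.14587.
\bibitem[Kut78]{Kut78} P. Kutzko, \emph{On the supercuspidal representations of $\GL_2$, I, II}, Amer. J. Math. 100 (1978).
\bibitem[Ogg74]{Ogg74} A. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France 102 (1974).
\bibitem[RSZ22]{RSZ22} J. Rouse, A. V. Sutherland, D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\QQ$} (with an appendix with J. Voight), Forum Math. Sigma 10 (2022).
\bibitem[Ser68]{Ser68} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.
\bibitem[Ser72]{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).
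\bibitem[Wei09]{Wei09} J. Weinstein, \emph{Hilbert modular forms with prescribed ramification}, Int. Math. Res. Not. (2009), arXiv:0801.4416.
\bibitem[YZZ13]{YZZ13} X. Yuan, S.-W. Zhang, W. Zhang, \emph{The Gross-Zagier formula on Shimura curves}, Ann. of Math. Stud. 184, Princeton, 2013.
\end{thebibliography}

\end{document}
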